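\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{{\cal K}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ad}{{\sf A}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\qed}{\hfill$\Box$}

\title{Energy Gap and Complete Set of Ground States\\
in the Deformed Flat-Band Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the deformed flat-band Hubbard Hamiltonian of Homma and Itoi, with a small positive chemical potential, lies between two constant multiples of a ferromagnetic XXZ Hamiltonian plus the number of charge defects. The constants are independent of the volume, and the hopping and interaction parameters are arbitrary. The inequality holds on open chains, and on the infinite lattice and large tori in every dimension. It uses Wannier functions in which the domain wall states are exact product states. We obtain their purity and cluster property in every dimension, with the optimal decay length in one dimension. We prove a charge gap, a many-body gap above the one-dimensional domain wall, and a many-body gap above the all-spin-up state of the anisotropic model in every dimension. We determine all ground states of the infinite chain. They include reversed domain walls which bind exactly one hole. In the undeformed model, we show that saturated ferromagnetism survives every sufficiently small, short-ranged, spin-independent change of the hopping.
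\smallskip

\noindent{\bf keywords}: flat-band Hubbard model, ferromagnetic domain wall, XXZ model, Wannier function, energy gap, cluster property
\end{abstract}

\tableofcontents

\section{Introduction}

Quantum domain walls are best understood in the ferromagnetic XXZ model. Its exact domain wall ground states were found by Alcaraz, Salinas and Wreszinski \cite{ASW} and by Gottstein and Werner \cite{GW}. Koma and Nachtergaele computed the energy gap above them on the chain \cite{KN1}. Matsui \cite{Ma} and Koma and Nachtergaele \cite{KN2} listed all ground states of the infinite chain.

Much less is known for itinerant electrons. Mielke \cite{Mi} and Tasaki \cite{T1} proved ferromagnetism in Hubbard models with a flat band. Homma and Itoi deformed Tasaki's model by a complex parameter $q$ and found exact domain wall and spiral ground states. In \cite{HI1} they constructed the infinite-volume limit in one dimension and proved its cluster property. Their bound on the decay length diverges as $|q|\to1$. In \cite{HI2} they found gapless excitations above the wall in higher dimensions, and left purity and clustering open there. Homma \cite{Ho} proved a gap for one magnon above the all-spin-up state on a torus, when the parameters $\lambda$, $t$ and $U$ are large. He conjectured that the whole spectrum has a gap. All three papers propose a relation to the XXZ model.

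For the undeformed model, Tasaki proved the local stability of ferromagnetism against general small changes of the hopping \cite{T2}, and its global stability against special ones \cite{T3}. Section 4 of \cite{T3} suggests that global stability holds in general. For band-projected models obeying the uniform pairing condition, a Heisenberg model in a Wannier basis has been derived as an approximation \cite{TPTH}, and charge excitations have been computed exactly \cite{HA}.

In this paper, we turn the relation to the XXZ model into a two-sided operator inequality, valid for all electron numbers and all parameter values (Theorem 2). It gives the many-body gaps, including the one conjectured by Homma, and the global stability suggested by Tasaki for the decorated hypercubic lattice. It also gives all ground states of the infinite chain at small positive chemical potential. We do not prove the inequality for open boxes with $|q|\ne1$ in two or more dimensions, and its constants are not explicit.

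The difficulty is that the localized orbitals are not orthogonal. Orthogonalizing them distorts many-electron norms exponentially in the volume. Moreover, holes cost no energy and separate regions with unrelated spin directions. We first find orthonormal orbitals which respect all domain walls at once. We then approximate the change of orbitals by a product of two-site operations. On a zero-energy state, these operations act trivially except near holes. This yields a bound on the possible values of a smoothed charge. Such a bound is preserved by linear combinations, so no overlaps between many-electron states need to be estimated.

The paper is arranged as follows. Section \ref{sec:model} defines the model. Section \ref{sec:GS} constructs the Wannier functions and proves the cluster property. Section \ref{sec:comp} proves the inequality and its consequences for finite systems. Section \ref{sec:inf} treats the infinite system. Three estimates are proved in the appendix.

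\section{The Model}\label{sec:model}

\subsection{Definition of the Model}

Let $V$ be $\Z^\nu$, a finite box in $\Z^\nu$ with at least two sites, or a torus $(\Z/L\Z)^\nu$. With unit vectors $e_j$, put
\[
 \Lambda'=\{x\pm e_j/2 \mid x\in V,\ 1\le j\le\nu\},\qquad \Lambda=V\cup\Lambda'.
\]
The \emph{ends} of a midpoint $y\in\Lambda'$ in direction $j$ are $y^\pm=y\pm e_j/2$. We call $y$ a \emph{bond} if both ends belong to $V$. For $y\in V$ we put $y^\pm=y$. We write $|y|$ for the maximum norm and $[y]=\sum_jy_j$.

Let $c_{y\sigma}$ be canonical fermion operators on $\Lambda$, with $c_{y\sigma}=0$ outside $\Lambda$, and let $n_{y\sigma}=c_{y\sigma}^\dagger c_{y\sigma}$. Fix $t,U,\lambda>0$ and $q=|q|e^{i\theta}\neq0$. With $p(\up)=1$ and $p(\dn)=-1$, define
\[
 d_{y\sigma}=q^{-p(\sigma)/4}c_{y^-\sigma}+\lambda c_{y\sigma}+q^{p(\sigma)/4}c_{y^+\sigma}
 \qquad(y\in\Lambda'),
\]
and put $d_{y\sigma}=0$ for $y\in V$. The Hamiltonian of \cite{HI1,HI2} is
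\begin{equation}
 H=\sum_{y\in\Lambda}H_y,\qquad
 H_y=t\sum_\sigma d_{y\sigma}^\dagger d_{y\sigma}+Un_{y\up}n_{y\dn}.
\end{equation}
The electron number is denoted by $N$. We consider four cases:
\begin{itemize}
\item[(A)] $V=\Z^\nu$;
\item[(B)] $\nu=1$ and $V=\{1,\dots,L\}$, which is the open chain of \cite{HI1};
\item[(C)] $V$ is a finite box and $|q|=1$;
\item[(D)] $V$ is a torus with $L\ge L_0$.
\end{itemize}
The positive constants $c$, $C$, $\kappa$, $L_0$ depend only on $\nu,t,U,\lambda,|q|$. The values of $c$ and $C$ may change from line to line. A \emph{vector} means a vector in any representation of the fermion algebra.

\subsection{Reduction to Real $q$}

The substitution $c_{y\sigma}\to e^{-ip(\sigma)\theta[y]/2}c_{y\sigma}$ turns each $d_{y\sigma}$ into a phase times the same operator with $|q|$ in place of $q$. Reversing all spins replaces $q$ by $1/q$. Both maps preserve the interaction. Hence we assume $q\ge1$ from now on. In cases (A)--(C), the results for spiral states follow by undoing these maps. In case (D), the first map is available when $L\theta\in4\pi\Z$, and we treat only such $q$. We put
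\[
 \Delta=\tfrac12(q+q^{-1}),\qquad \epsilon=\lambda^2+\nu(q^{1/2}+q^{-1/2})>2\nu .
\]

\subsection{Localized Electron Operators}

The flat band is spanned by the orbitals \cite{HI1,HI2}
\[
 a_{x\sigma}^\dagger=\lambda c_{x\sigma}^\dagger-\sum_j\left(q^{p(\sigma)/4}c^\dagger_{x-e_j/2,\sigma}+q^{-p(\sigma)/4}c^\dagger_{x+e_j/2,\sigma}\right),\qquad x\in V.
\]
They anticommute with every $d_{y\tau}$. For either spin their Gram matrix is $G=\epsilon+\Ad$, where $\Ad$ is the adjacency matrix of $V$. The operators $b_{x\sigma}=\sum_{x'}(G^{-1})_{xx'}a_{x'\sigma}$ satisfy
\begin{equation}\label{ab}
 \{b_{x\sigma},a^\dagger_{x'\tau}\}=\delta_{xx'}\delta_{\sigma\tau},\qquad
 \{b_{x\sigma},b_{x'\tau}\}=\{a^\dagger_{x\sigma},a^\dagger_{x'\tau}\}=0 .
\end{equation}
Let $P_\sigma$ be the one-electron projection onto the flat band. Its entries decay exponentially, by the Neumann series for $G^{-1}$. Split $c_{y\sigma}=\bar c_{y\sigma}+c^\perp_{y\sigma}$ according to $1=P_\sigma+(1-P_\sigma)$, and put
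\[
 n_y^\perp=\sum_\sigma c_{y\sigma}^{\perp\dagger}c^\perp_{y\sigma},\qquad N_\perp=\sum_yn_y^\perp .
\]
For a site $y\in V$ or a bond $y$, define
\[
 X_y=q^{[y]}\left(q^{-[y^+]}b_{y^-\up}b_{y^+\dn}+q^{-[y^-]}b_{y^+\up}b_{y^-\dn}\right).
\]
Put $X_y=0$ for the remaining $y\in\Lambda$, and let $H'_y=n_y^\perp+X_y^\dagger X_y$.

\paragraph{Lemma 1}
{\it We have $H_y\le C\sum_{|y'-y|\le1}H'_{y'}$ and $H'_y\le C\sum_{y'}e^{-c|y-y'|}H_{y'}$.}

\paragraph{Proof}
In the definition of $d_{y\sigma}$ we may replace each $c$ by $c^\perp$. Conversely,
\[
 c^\perp_{y\sigma}=\lambda^{-1}\sum_{y'\in\Lambda'}(1-P_\sigma)_{yy'}\,d_{y'\sigma},
\]
because the wave function of the difference is supported on $V$ and orthogonal to the flat band. Next,
\begin{equation}\label{split}
 c_{y\up}c_{y'\dn}-\bar c_{y\up}\bar c_{y'\dn}=c_{y\up}c^\perp_{y'\dn}-\bar c_{y'\dn}c^\perp_{y\up}.
\end{equation}
We have $\bar c_{y\sigma}=\lambda b_{y\sigma}$ on $V$. On $\Lambda'$ we have $\bar c_{y\sigma}=-q^{-p(\sigma)/4}b_{y^-\sigma}-q^{p(\sigma)/4}b_{y^+\sigma}$, where ends outside $V$ are omitted. Thus $\bar c_{y\up}\bar c_{y\dn}$ equals $\lambda^2X_y/2$ on $V$ and $X_y+(X_{y^-}+X_{y^+})/2$ on $\Lambda'$. Both bounds follow from the Schwarz inequality. \qed

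\section{Ground States of the Model}\label{sec:GS}

\subsection{Wannier Operators}

Let $D={\rm diag}(q^{[x]})$ and $h(z)=\max\{1,q^{[z]}\}$. For matrices on $V$ we use the submultiplicative norm
\[
 \|M\|_\kappa=\sum_{z\in\Z^\nu}e^{\kappa|z|}h(z)\sup_x|M_{x+z,x}| .
\]
It controls the decay of both $M$ and $DMD^{-1}$.

\paragraph{Lemma 2}
{\it In cases (A)--(C) there are a real matrix $g$ and a positive diagonal matrix $s={\rm diag}(s_x)$ such that, with $\tilde g=Dgs^{-1}$,
\begin{equation}\label{orth}
 g^TGg=\tilde g^TG\tilde g=1,\qquad \sum_x\left|\log(s_xq^{-[x]})\right|\le C .
\end{equation}
Moreover $g=g(1)$, where $g(0)=\epsilon^{-1/2}$, $\dot g(\tau)=g(\tau)B(\tau)$ and $\|B(\tau)\|_\kappa\le C$. In particular $\|g^{\pm1}\|_\kappa\le C$.}

\paragraph{Proof}
Consider cases (A) and (C). The symmetric matrix $\gamma=\log(1+\Ad/\epsilon)$ decays exponentially, by its power series. Put
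\begin{equation}\label{B}
 B_{xx'}=-\frac{\gamma_{xx'}}{1+q^{[x-x']}},\qquad g(\tau)=\epsilon^{-1/2}e^{\tau B},\qquad s=D .
\end{equation}
Then $\|B\|_\kappa\le C$ for small $\kappa$, $B+B^T=-\gamma$ and $DBD^{-1}=B^T$. The matrices $B$ and $B^T$ commute, since they are convolutions in case (A) and equal in case (C). This gives (\ref{orth}). Case (B) with $q>1$ is treated in appendix \ref{A:chain}. \qed

\medskip
We define
\begin{equation}\label{w}
 w^\dagger_{x\up}=\sum_ug_{ux}a^\dagger_{u\up},\qquad
 w^\dagger_{x\dn}=\sum_u\tilde g_{ux}a^\dagger_{u\dn}.
\end{equation}
These are canonical fermion operators. Their wave functions decay exponentially and form an orthonormal basis of the flat band. In case (D) we periodize the wave functions of case (A). They remain orthonormal, because they are translates of each other, and they again span the flat band.

\subsection{Product Form and the Cluster Property}

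Let $\alpha_x^\dagger=a^\dagger_{x\up}+\zeta q^{[x]}a^\dagger_{x\dn}$ for $\zeta\in{\mathbb C}$, and $\alpha_x^\dagger=a^\dagger_{x\dn}$ for $\zeta=\infty$. The ground states of Homma and Itoi in a box are $\Psi(\zeta)=\prod_{x\in V}\alpha^\dagger_x\,\Phi_{\rm vac}$. Define $r>1$ by $r+r^{-1}=\epsilon-2(\nu-1)$.

\paragraph{Theorem 1}
{\it As the box increases to $\Z^\nu$, the state given by $\Psi(\zeta)$ converges to a pure state $\omega_\zeta$. It is the product state in which exactly the orthogonal modes $w^\dagger_{x\up}+\zeta q^{[x]}w^\dagger_{x\dn}$ are filled. Let $O$ and $O'$ be even operators, each supported on at most $n$ sites, with supports at distance $\rho>0$. Then, uniformly in $\zeta$ and in the positions,
\begin{equation}\label{cluster}
 |\omega_\zeta(OO')-\omega_\zeta(O)\omega_\zeta(O')|\le C_n\|O\|\,\|O'\|\,r^{-2\rho}.
\end{equation}
Without evenness the bound holds with $r^{-\rho}$. For $\nu=1$, the number $r$ in (\ref{cluster}) cannot be increased.}

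\medskip
The bound of \cite{HI1} has $\nu=1$ and, for $q>1$, has $\min\{q,r\}$ in place of $r$.

\paragraph{Proof}
The vector $\Psi(\zeta)$ is a Slater determinant. The filled one-electron spaces increase with the box, so their projections converge strongly. The limit is the pure quasi-free state which fills the closed span of all $\alpha_x^\dagger$. By (\ref{w}),
\[
 w^\dagger_{x\up}+\zeta q^{[x]}w^\dagger_{x\dn}=\sum_ug_{ux}\alpha_u^\dagger .
\]
This series and its inverse converge in norm, which proves the product form.

Divide $\alpha_x^\dagger$ by $(1+|\zeta|^2q^{2[x]})^{1/2}$. The Gram matrix becomes $\epsilon+\Ad_\zeta$, where $0\le(\Ad_\zeta)_{xx'}\le\Ad_{xx'}$. The Neumann series gives $|(\epsilon+\Ad_\zeta)^{-1}_{xx'}|\le(\epsilon-\Ad)^{-1}_{xx'}$. The sum of the right-hand side over all $x'$ with a given $j$-th coordinate is $r^{-|x_j-x'_j|}/(r-r^{-1})$. Hence $|\omega_\zeta(c^\dagger_{y\sigma}c_{y'\tau})|\le Cr^{-|y-y'|}$. In Wick's expansion of the truncated function, every term has a contraction between the two supports. For even operators it has at least two. This proves the bounds.

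Finally, let $\nu=1$ and $x\ne x'$ in $V$. The truncated correlation of the electron densities at $x$ and $x'$ is $-\lambda^4|(\epsilon+\Ad_\zeta)^{-1}_{xx'}|^2$. As $x\to\infty$ with $x'-x$ fixed, it tends to $-\lambda^4r^{-2|x-x'|}/(\epsilon^2-4)$, by dominated convergence in the Neumann series. \qed

\section{Comparison with the XXZ Model}\label{sec:comp}

\subsection{The Main Inequality}

From now on, the occupation and the spin of a site of $V$ refer to the operators $w_{x\sigma}$. For $x\in V$, let $k_x$ be the projection onto the states in which $x$ is empty or doubly occupied. For a bond $y$, let $k_y$ be the projection onto the two-site state
\[
 \left(s_{y^-}w^\dagger_{y^-\up}w^\dagger_{y^+\dn}-s_{y^+}w^\dagger_{y^-\dn}w^\dagger_{y^+\up}\right)\Phi_{\rm vac},
\]
acting as the identity on all other modes. In case (D) we take $s_{y^+}/s_{y^-}=q$ here. Put $k_y=0$ for the remaining $y$, and define
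\begin{equation}
 \K=N_\perp+\sum_{y\in\Lambda}k_y,\qquad
 Q=N_\perp+\sum_{x\in V}\Bigl(\sum_\sigma w^\dagger_{x\sigma}w_{x\sigma}-1\Bigr).
\end{equation}
In a finite system $Q=N-|V|$. Always $\pm Q\le\K$.

The operator $\K$ conserves $N_\perp$ and the site occupations. It is at least $1$ unless $N_\perp=0$ and all sites are singly occupied. On that subspace, if $s=D$, it equals
\[
 H_{\rm XXZ}=\sum_{{\rm bonds}\ y}\Bigl[\tfrac14-S^{(3)}_{y^-}S^{(3)}_{y^+}
 -\tfrac1\Delta\bigl(S^{(1)}_{y^-}S^{(1)}_{y^+}+S^{(2)}_{y^-}S^{(2)}_{y^+}\bigr)
 -\tfrac{q^2-1}{2(q^2+1)}\bigl(S^{(3)}_{y^-}-S^{(3)}_{y^+}\bigr)\Bigr].
\]
We use two facts about it. First, on an open chain of length $L$ its kernel has dimension $L+1$, and its smallest positive eigenvalue is \cite{KN1}
\begin{equation}\label{KN}
 1-\Delta^{-1}\cos(\pi/L).
\end{equation}
Second, let $I_y$ be the projection onto the complement of the states $\up\up$ and $\dn\dn$ of the two ends of a bond $y$. If $s_{y^+}/s_{y^-}=q$, diagonalization on the two sites gives
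\begin{equation}\label{ising}
 \tfrac12(1-\Delta^{-1})I_y\le k_y+k_{y^-}+k_{y^+}+\tfrac{q^2-1}{2(q^2+1)}\bigl(S^{(3)}_{y^-}-S^{(3)}_{y^+}\bigr).
\end{equation}

\paragraph{Theorem 2}
{\it There is $\mu_0>0$, independent of $V$, such that in cases (A)--(D)
\begin{equation}\label{main}
 c\mu\,\K\le H-\mu Q\le C\,\K\qquad(0<\mu\le\mu_0).
\end{equation}
In case (A) this is an inequality of expectation values, valid in every state $\omega$ with $\omega(\K)<\infty$.}

\medskip
We work in cases (A)--(C) until the last part of the proof.

\subsection{The Upper Bound}

For a row vector $v$, put $\tilde w_\up(v)=\sum_xv_xw_{x\up}$ and $\tilde w_\dn(v)=\sum_xv_xs_x^{-1}w_{x\dn}$. Define
\begin{align*}
 F(v,v')&=\tilde w_\up(v)\tilde w_\dn(v')+\tilde w_\up(v')\tilde w_\dn(v),& F_{xx'}&=F(\delta_x,\delta_{x'}),\\
 E_{xx'}&=w^\dagger_{x\up}w_{x'\up}+\frac{s_x}{s_{x'}}w^\dagger_{x\dn}w_{x'\dn}-\delta_{xx'},& E(M)&=\sum_{x,x'}M_{xx'}E_{xx'} .
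\end{align*}
Let $g_u$ denote the $u$-th row of $g$. By (\ref{w}), $b_{u\up}=\tilde w_\up(g_u)$ and $b_{u\dn}=q^{[u]}\tilde w_\dn(g_u)$. Also $[E(M),\tilde w_\sigma(v)]=-\tilde w_\sigma(vM)$. Therefore
\begin{equation}\label{cov}
 X_y=q^{[y]}F(g_{y^-},g_{y^+}),\qquad
 e^{E(M)}F(v,v')e^{-E(M)}=F(ve^{-M},v'e^{-M}).
\end{equation}

\paragraph{Lemma 3}
{\it For $x,x'\in V$ and every vector $\psi$,
\[
 \frac{\|E_{xx'}\psi\|}{h(x-x')}+\min\{s_x,s_{x'}\}\|F_{xx'}\psi\|
 \le C(1+|x-x'|)^C\max_y\|k_y\psi\| ,
\]
where $y$ runs over the sites and bonds of the smallest box containing $x$ and $x'$.}

\medskip
The proof is in appendix \ref{A:path}. For $u\in\Z^\nu$ put
\begin{align*}
 \|\psi\|_u^2&=\sum_y(1+|y-u|)^{-5\nu}\|k_y\psi\|^2\le C\|\psi\|^2,\\
 |M|_u&=\sum_{x,x'}|M_{xx'}|\,h(x-x')(1+|x-u|)^\beta(1+|x'-u|)^\beta .
\end{align*}
The norm $|\cdot|_u$ is submultiplicative. For a large enough constant $\beta$, Lemma 3 gives
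\begin{equation}\label{EM}
 \|E(M)\psi\|\le C|M|_u\|\psi\|_u .
\end{equation}
Now expand $X_y$ in the $F_{xx'}$ by (\ref{cov}). Since $|g_{ux}|(1+q^{[u]}s_x^{-1})\le Ce^{-\kappa|u-x|}$, Lemma 3 gives
\begin{equation}\label{upper}
 \|X_y\psi\|\le C\|\psi\|_{y^-}.
\end{equation}
Summing the squares and using Lemma 1, we obtain $H\le C\K$. This proves the upper bound in (\ref{main}).

\subsection{A Local Bound on the Charge}

Let $e_{xx'}$ be the matrix units. An \emph{elementary matrix of range $n$} is a matrix $\exp(\xi e_{xx'})$ with $\xi$ real and $|x-x'|\le n$. We allow $x=x'$, and call $\{x,x'\}$ its support. A \emph{layer} is a product of such matrices with pairwise disjoint supports. The next lemma is proved in appendix \ref{A:layers}. It is a non-unitary one-electron analogue of the circuit approximations of \cite{HHKL}.

\paragraph{Lemma 4}
{\it For each $n\ge1$ there is a product $g'$ of at most $Cn^{2\nu}$ layers of range $n$ with $\|g-g'\|_{\kappa/2}\le Ce^{-\kappa n/2}$.}

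\medskip
For a length $\ell$ and $u\in\Z^\nu$, let $\chi_u(y)=e^{-|y-u|/\ell}$ if $|y-u|\le\ell^2$, and $\chi_u(y)=0$ otherwise. The smoothed charge is $Q_u=\sum_{x\in V}\chi_u(x)E_{xx}$.

\paragraph{Lemma 5}
{\it For every sufficiently large $\ell$ there are $c_\ell\ge(\log\ell)^{-C}$ and $C_\ell<\infty$, independent of $V$ and $u$, such that every vector $\psi$ satisfies
\begin{equation}\label{local}
 (\psi,Q_u\psi)+c_\ell\sum_y\chi_u(y)\|k_y\psi\|^2
 \le C_\ell\sum_{|y-u|\le2\ell^2}\|X_y\psi\|^2+\|\psi\|_u^2 .
\end{equation}}

\paragraph{Proof}
Take $g'$ from Lemma 4 with $n=\lceil(\log\ell)^2\rceil$. Let $m$ be its number of layers, and put $\varrho=(m+1)n\le(\log\ell)^C$. We write $\delta$ for positive quantities which tend to zero faster than every power of $1/\ell$, uniformly in $V$ and $u$. Let $R=\{x\in V\mid|x-u|\le2\ell^2\}$. Let $R^*$ be the set of $y\in\Lambda$ with both ends in $R$, and put ${\cal E}=\sum_{y\in R^*}\|X_y\psi\|^2$.

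\emph{Step 1: removing the energy.}
Suppose for a moment that $a^\dagger_{x\sigma}$ and $b_{x\sigma}$, $x\in R$, were mutually adjoint. The projection $J$ onto the common kernel of the $X_y$, $y\in R^*$, would then be a polynomial in them. It would satisfy $X_yJ=0$ and $1-J=\sum_{y\in R^*}Y_yX_y$ with polynomials $Y_y$. These identities follow from (\ref{ab}) alone, so they hold for the actual operators. The polynomials depend only on $q$ and the shape of $R$. Thus $\psi_0=J\psi$ satisfies
\[
 X_y\psi_0=0\quad(y\in R^*),\qquad \|\psi-\psi_0\|\le C_\ell{\cal E}^{1/2}.
\]

\emph{Step 2: replacing $g$ by $g'$.}
We have
\[
 |g^{-1}1_R(g'-g)|_u\le\ell^C\|g^{-1}\|_{\kappa/2}\|g'-g\|_{\kappa/2}\le\delta .
\]
So $M=-\log\bigl(1+g^{-1}1_R(g'-g)\bigr)$ is well defined and $|M|_u\le\delta$. It satisfies $g_xe^{-M}=g'_x$ for $x\in R$. Put $\phi=e^{E(M)}\psi_0$. By (\ref{cov}), $F(g'_{y^-},g'_{y^+})\phi=0$ for $y\in R^*$. By (\ref{EM}),
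\[
 \|\phi-\psi_0\|\le e^{\|E(M)\|}\|E(M)\psi_0\|\le\delta\|\psi_0\|_u .
\]
Hence
\begin{equation}\label{close}
 \|\psi-\phi\|_u\le C_\ell{\cal E}^{1/2}+\delta\|\psi\|_u .
\end{equation}

To each factor $\exp(\xi e_{xx'})$ of $g'$ supported within distance $\varrho$ of $R$, assign the \emph{gate} $e^{-\xi E_{xx'}}$. Let $\Gamma$ be the invertible operator which applies these finitely many gates layer by layer, starting with the leftmost layer of $g'$. The rows $g'_x$ with $x\in R$ involve no other factors. By (\ref{cov}), therefore,
\[
 F_{y^-y^+}\Gamma^{-1}\phi=0\qquad(y\in R^*).
\]
In particular, no site of $R$ is doubly occupied in $\Gamma^{-1}\phi$. Write $\Gamma^{-1}\phi=\sum_{S\subset R}\phi_S$, where $S$ is the set of empty sites in $R$. The operator $F_{y^-y^+}$ sends different $\phi_S$ to orthogonal vectors, so it annihilates each of them. When both ends of a bond $y$ are singly occupied, $F_{y^-y^+}^\dagger F_{y^-y^+}$ is a positive multiple of $k_y$. We conclude that
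\begin{equation}\label{clean}
 k_y\phi_S=0\quad\mbox{if both ends of $y$ lie in }R\setminus S .
\end{equation}

\emph{Step 3: only gates near holes act.}
Fix $S$ and put $S'=S\cup(V\setminus R)$. By (\ref{clean}) and Lemma 3, a gate at distance greater than $n$ from $S'$ leaves $\phi_S$ unchanged. We claim that, when the first $j$ layers act on $\phi_S$, only gates supported within distance $(j+1)n$ of $S'$ need to be kept. Assume this for $j$. A gate of the next layer which avoids that neighbourhood commutes with all kept gates and with its own layer. It can therefore be moved onto $\phi_S$ and dropped. The other gates lie within distance $(j+2)n$ of $S'$, which proves the claim.

Thus $\Gamma\phi_S$ is produced by gates within distance $\varrho$ of $S'$. Those which meet the support of $\chi_u$ are close to $S$ itself, since $\varrho\ll\ell^2$. If $v\in S$ and $x,x'\in\Lambda$ lie within distance $2\varrho$ of $v$, then
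\begin{equation}\label{lip}
 \chi_u(x)\le2\chi_u(v)+\delta,\qquad
 |\chi_u(x)-\chi_u(x')|\le C\varrho\,\ell^{-1}\chi_u(v)+\delta .
\end{equation}

The vector $\phi_S$ satisfies $Q_u\phi_S=-\Sigma_S\phi_S$, where $\Sigma_S=\sum_{v\in S}\chi_u(v)$. A gate on $\{x,x'\}$ moves at most two electrons between these sites. It therefore changes eigenvalues of $Q_u$ by at most $2|\chi_u(x)-\chi_u(x')|$. At most $Cm\varrho^\nu$ gates lie near each $v\in S$. So for large $\ell$, the vector $\Gamma\phi_S$ belongs to the spectral subspace
\begin{equation}\label{supp1}
 Q_u\le-\Sigma_S+Cm\varrho^{\nu+1}\ell^{-1}\Sigma_S+\delta\le-\tfrac12\Sigma_S+\delta .
\end{equation}

Divide the bonds into $2\nu$ classes, each consisting of disjoint bonds. For one class ${\cal B}$, put $K_{\cal B}=\sum_{y\in V\cup{\cal B}}\chi_u(y)k_y$. Its terms commute with each other and with $Q_u$. If both ends of $y$ are farther than $\varrho$ from $S'$, then $k_y$ commutes with the kept gates, and $k_y\Gamma\phi_S=0$. By (\ref{lip}), $\Gamma\phi_S$ also belongs to the spectral subspace
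\begin{equation}\label{supp2}
 K_{\cal B}\le C\varrho^\nu\Sigma_S+\delta .
\end{equation}

Choose $c_\ell=c\varrho^{-\nu}$ with $c$ small. By (\ref{supp1}) and (\ref{supp2}), $\Gamma\phi_S$ belongs to the spectral subspace $Q_u+2\nu c_\ell K_{\cal B}\le\delta$. This subspace is independent of $S$, so it contains $\phi=\sum_S\Gamma\phi_S$.

\emph{Step 4: conclusion.}
Consider the commuting projections $k_y$ which occur in $K_{\cal B}$. Where all of them vanish, $Q_u+2\nu c_\ell K_{\cal B}$ vanishes too. Elsewhere their sum is at least $1$. Hence
\[
 (\phi,(Q_u+2\nu c_\ell K_{\cal B})\phi)\le\delta\sum_{|y-u|\le\ell^2}\|k_y\phi\|^2 .
\]
Let $W=Q_u+c_\ell\sum_y\chi_u(y)k_y$. Averaging over the classes gives $(\phi,W\phi)\le\delta\|\phi\|_u^2$. Since $E_{xx}=k_xE_{xx}k_x$, all vectors satisfy $|(\psi_1,W\psi_2)|\le\ell^C\|\psi_1\|_u\|\psi_2\|_u$. Therefore
\[
 (\psi,W\psi)\le\delta\|\phi\|_u^2+\ell^C\bigl(2\|\psi\|_u+\|\psi-\phi\|_u\bigr)\|\psi-\phi\|_u .
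\]
Insert (\ref{close}), and bound the mixed term by $\frac12\|\psi\|_u^2+C_\ell{\cal E}$. This gives (\ref{local}). \qed

\subsection{Proof of the Main Inequality}

We sum (\ref{local}) over all $u\in\Z^\nu$, including those outside $V$. The sum $\sum_u\chi_u(x)$ is the same for every $x\in V$, and $\sum_u\chi_u(y)\ge c\ell^\nu$ for every $y$. Also $\sum_u\|\psi\|_u^2\le C\sum_y\|k_y\psi\|^2$. As $c_\ell\ell^\nu\to\infty$, we can fix $\ell$ so that the left-hand side absorbs this last sum. We obtain
\[
 \sum_xE_{xx}+c\sum_yk_y\le C\sum_yX_y^\dagger X_y .
\]
In case (A) the expectation values of these sums converge absolutely when $\omega(\K)<\infty$. Adding $(1+c)N_\perp$ and using Lemma 1, we find
\begin{equation}\label{summed}
 Q+c\K\le\mu_0^{-1}H
\end{equation}
for some $\mu_0>0$. For $0<\mu\le\mu_0$ this gives $H-\mu Q\ge\mu(\mu_0^{-1}H-Q)\ge c\mu\K$. Cases (A)--(C) are proved.

Now consider a torus. If $q>1$, the last term of (\ref{ising}) sums to zero over the bonds. So $\ker\K$ is spanned by the all-spin-up and all-spin-down states, and $\K\ge c$ on its orthogonal complement. If $q=1$, apply (\ref{KN}) to a path visiting every site once. Then $\ker\K$ is the spin multiplet of the all-spin-up state, and $\K\ge cL^{-2\nu}$ on its complement. In both cases $H$ and $Q$ vanish on $\ker\K$.

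With $\ell$ fixed, regard (\ref{local}) and the square of (\ref{upper}) as operator inequalities on $\Z^\nu$, centred at a site $u$. Dropping the terms of $\|\psi\|_u^2$ with $|y-u|>L/8$ costs $CL^{-4\nu}$ in norm. Cutting off all remaining wave functions at distance $L/4$ from $u$ costs $Ce^{-cL}$. The resulting inequalities involve only a ball, which we embed in the torus. Restoring the periodized wave functions again costs $Ce^{-cL}$. Summing over the $L^\nu$ centres and using Lemma 1 gives
\[
 H\le C\K+CL^{-3\nu},\qquad Q+c\K\le CH+CL^{-3\nu}.
\]
All three operators vanish on $\ker\K$, so the errors may be replaced by $CL^{-\nu}\K$. They are absorbed for $L\ge L_0$. \qed

\subsection{Energy Gaps in a Finite System}

\paragraph{Corollary}
{\it In cases (B)--(D) we have $H\ge\mu_0(N-|V|)$. Let ${\sf E}_1\le{\sf E}_2\le\cdots$ be the eigenvalues of $H$ at $N=|V|$, and let ${\sf e}_1\le{\sf e}_2\le\cdots$ be those of $H_{\rm XXZ}$. Then
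\begin{equation}\label{levels}
 c\min\{{\sf e}_j,1\}\le{\sf E}_j\le C\,{\sf e}_j\qquad(1\le j\le2^{|V|}).
\end{equation}
On the open chain, the gap above the $L+1$ ground states lies between two constant multiples of $1-\Delta^{-1}\cos(\pi/L)$. On the torus with $q>1$, the gap above the two ground states is at least $c$.}

\medskip
The lowest energy is zero for $N\le|V|$, so the first inequality is a charge gap.

\paragraph{Proof}
The first claim follows from (\ref{main}), which also gives $c\K\le H\le C\K$ at $N=|V|$. The min-max principle then gives (\ref{levels}) in cases (C) and (D).

In case (B), let $\K^0$ and $k_y^0$ be defined with $D$ in place of $s$. Put $Z=\prod_x(s_xq^{-x})^{w^\dagger_{x\dn}w_{x\dn}}$. By (\ref{orth}), $\|Z^{\pm1}\|\le C$. Moreover $Z$ maps $\ker k_y^0$ onto $\ker k_y$. Since $\|k_y\psi\|$ is the distance from $\psi$ to $\ker k_y$, the norms $\|k_yZ\psi\|$ and $\|k_y^0\psi\|$ are comparable. Hence so are the eigenvalues of $\K$ and $\K^0$, and (\ref{levels}) follows. The gaps follow from (\ref{KN}) and (\ref{ising}). \qed

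\subsection{Stability of Ferromagnetism}

\paragraph{Theorem 3}
{\it Let $q=1$ and $N=|V|$, in case (C) or (D). There is $\eta>0$, independent of $V$, with the following property. For every Hermitian matrix $T'$ with $|T'_{yy'}|\le\eta e^{-|y-y'|}$, the Hamiltonian
\[
 H+\sum_{y,y',\sigma}T'_{yy'}c^\dagger_{y\sigma}c_{y'\sigma}
\]
has as its ground states a single multiplet of total spin $|V|/2$. Its eigenvalues, measured from the lowest one, satisfy (\ref{levels}).}

\paragraph{Proof}
Here $O(\eta)$ denotes a matrix with entries bounded by $C\eta e^{-c|y-y'|}$. The hopping matrix $T$ of $H$ has spectrum in $\{0\}\cup[t\lambda^2,C]$, because the Gram matrix of the $d_{y\sigma}$, $y\in\Lambda'$, is at least $\lambda^2$. Its resolvent on the circle $|z|=t\lambda^2/2$ decays exponentially, by the Combes--Thomas estimate \cite{CT}. By the Neumann series, the spectral projection of $T+T'$ inside this circle is $P'=P+O(\eta)$. The unitary matrix
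\[
 \Upsilon=\bigl(P'P+(1-P')(1-P)\bigr)\bigl(1-(P'-P)^2\bigr)^{-1/2}=1+O(\eta)
\]
satisfies $\Upsilon P=P'\Upsilon$ \cite{Ka}. Hence $\Upsilon^\dagger(T+T')\Upsilon=T+T''$, where $T''=O(\eta)$ commutes with $P$.

Apply this change of basis to both spins, and call the new Hamiltonian $\tilde H$. The total spin operators are unchanged. The matrix $T''(1-P)$ contributes an operator between $\pm C\eta N_\perp$. The matrix $T''P$ contributes ${\rm tr}(T''P)+E(M)$ with $M=O(\eta)$. For $q=1$ and $x\ne x'$ we have $E_{xx'}^\dagger=E_{x'x}$ and $E_{xx'}=[E_{xx},E_{xx'}]$, so
\[
 |(\psi,E_{xx'}\psi)|\le\|E_{xx}\psi\|\bigl(\|E_{xx'}\psi\|+\|E_{x'x}\psi\|\bigr).
\]
Lemma 3 applies also on the torus, inside a smallest box containing $x$ and $x'$. Together with $\pm E_{xx}\le k_x$, it gives $\pm E(M)\le C\eta\K$.

The interaction energy is $U\sum_y\|c_{y\up}c_{y\dn}\psi\|^2$. The change of basis adds to $c_{y\up}c_{y\dn}$ a combination $Y_y$ of operators $c_{y_1\up}c_{y_2\dn}$. The coefficients are symmetric in $y_1,y_2$ and bounded by $C\eta e^{-c(|y_1-y|+|y_2-y|)}$. Use (\ref{split}) and expand $\bar c$ in the Wannier functions, which now do not depend on the spin. Then $Y_y$ becomes a combination, with the same kind of decay, of the $F_{xx'}$ and of terms ending in $c^\perp$. By Lemma 3, $\sum_yY_y^\dagger Y_y\le C\eta^2\K$. Altogether,
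\[
 \tfrac12H-C\eta\K\le\tilde H-{\rm tr}(T''P)\le2H+C\eta\K .
\]
For small $\eta$, Theorem 2 places the middle operator between $c\K$ and $C\K$. The kernel of $\K$ is the multiplet of spin $|V|/2$. \qed

\section{The Infinite-Volume Limit}\label{sec:inf}

We now consider case (A). A state $\omega$ is a \emph{ground state} at chemical potential $\mu$ if
\begin{equation}\label{LS}
 \omega(O^\dagger[H-\mu N,O])\ge0
\end{equation}
for every local operator $O$. For $\mu=0$ this is the definition used in \cite{HI1}. We take $\mu>0$ in order to fix the filling, since at $\mu=0$ even the empty state is a ground state.

\subsection{Energy Gap in the Infinite System}

The Hilbert space of $\omega_\zeta$ is spanned by the configurations which differ from the product state of Theorem 1 in finitely many modes. There $Q$ is self-adjoint and generates the gauge transformations. We define $H$ and $\K$ as increasing limits of quadratic forms. The partial sums converge in the strong resolvent sense \cite{Si}. Hence $H_\mu=H-\mu Q$ generates the dynamics.

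\paragraph{Theorem 4}
{\it For $0<\mu\le\mu_0$, every $\omega_\zeta$ is a ground state, and $c\mu\K\le H_\mu\le C\K$ on its Hilbert space. Suppose that $q>1$, and that $\nu=1$ or $\zeta\in\{0,\infty\}$. Then $H_\mu$ has no spectrum in the interval $(0,c\mu(1-\Delta^{-1}))$.}

\paragraph{Proof}
Let $\Omega$ be the vector of $\omega_\zeta$. It is an eigenvector of $H_\mu$. Local operators are analytic for a finite-range interaction, so the vectors $O\Omega$ with $O$ local form a core for $H_\mu$. They have finite expectation of $\K$, because $\Omega$ does and the terms of $\K$ are exponentially localized. So the lower bound of Theorem 2 extends by closure. The upper bound holds directly on the form domain of $\K$. In particular $H_\mu\ge0$ and $\ker H_\mu=\ker\K\ni\Omega$.

Let $\K_1\le\K$ be obtained by keeping only the bonds in direction $1$. It is an increasing limit of $N_\perp$ plus sums of commuting chain Hamiltonians. By (\ref{KN}), it has no spectrum in $(0,1-\Delta^{-1})$. For $\nu=1$ we have $\K_1=\K$, and we are done.

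A vector in $\ker\K_1$ is a combination of spin configurations obeying the exchange rule
\begin{equation}\label{rule}
 \mbox{moving a down spin by $e_1$ multiplies the coefficient by $q$.}
\end{equation}
Let $\zeta=0$. If a configuration has a down spin, one such spin can be moved to infinity, and square summability forces the coefficient to vanish. Thus $\ker\K_1={\mathbb C}\Omega=\ker\K$, and the gap follows. The case $\zeta=\infty$ is symmetric. \qed

\subsection{The Complete Set of Ground States}

Let $\nu=1$. Complete the Wannier functions to an orthonormal basis of modes with definite spin. Consider the configuration with one electron of spin $\sigma$ at each $x\le0$, one of spin $\tau$ at each $x>0$, and no others. Let $\Hs_{\sigma\tau}$ be the irreducible representation spanned by its modifications in finitely many modes. Magnetization is measured relative to this configuration.

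For $q>1$ and $0<|\zeta|<\infty$, Theorem 1 shows that $\omega_\zeta$ is given by a vector in $\Hs_{\up\dn}$, which we again call $\Psi(\zeta)$. For $j\in\Z$, let $\Xi_j$ be the pure quasi-free state which fills the closed span of
\[
 a^\dagger_{x\dn}\quad(x<j)\qquad\mbox{and}\qquad a^\dagger_{x\up}\quad(x>j).
\]
It is a reversed domain wall with a hole at $j$.

\paragraph{Theorem 5}
{\it Let $\nu=1$. There is $\mu_1>0$ such that, for $0<\mu<\mu_1$, the ground states are exactly the mixtures of the following pure states. For $q=1$ they are the $\omega_\zeta$ with $\zeta\in{\mathbb C}\cup\{\infty\}$. For $q>1$ they are
\begin{itemize}
\item[(i)] the all-spin-up state $\omega_0$ and the all-spin-down state $\omega_\infty$;
\item[(ii)] the unit vectors in the closed span of the $\Psi(\zeta)$ in $\Hs_{\up\dn}$;
\item[(iii)] the unit vectors in the closed span of the $\Xi_j$ in $\Hs_{\dn\up}$.
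\end{itemize}}

As for the XXZ chain \cite{Ma,KN2}, we first show that a ground state has finitely many defects, and then examine each representation. Two lemmas are needed.

\paragraph{Lemma 6}
{\it For small $\mu>0$, every ground state satisfies $\omega(\K)<\infty$.}

\paragraph{Proof}
Let $\Lambda_j=\{y\in\Lambda\mid|y|\le j+\frac12\}$. Let $H^{(j)}$ and $N^{(j)}$ be the Hamiltonian and the electron number of this open chain, and let $\Phi$ be its normalized all-spin-up ground state. Sum (\ref{LS}) over $O_i=|\Phi\rangle\langle i|$, where $i$ runs over the occupation basis of the $c_{y\sigma}$ on $\Lambda_j$. Since $\sum_iO_i^\dagger O_i=1$ and the boundary terms have bounded norm,
\[
 \omega(H^{(j)})-\mu\,\omega(N^{(j)}-2j-1)\le C .
\]
Now repeat the derivation of (\ref{summed}), summing only over $|u|\le j$. The errors from the two ends are bounded uniformly in $j$. Also, $N^{(j)}-2j-1$ differs from $\sum_{|x|\le j}E_{xx}+\sum_{y\in\Lambda_j}n_y^\perp$ by a one-body operator whose entries decay exponentially away from the two ends. Its norm is therefore bounded. We obtain
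\[
 \omega(N^{(j)}-2j-1)+c\sum_{y\in\Lambda_j}\omega(k_y+n_y^\perp)\le C\omega(H^{(j)})+C .
\]
For small $\mu$, the two inequalities bound the sum uniformly in $j$. \qed

\paragraph{Lemma 7}
{\it Let $q>1$. The $\Xi_j$ are vectors in $\Hs_{\dn\up}$ with $H=0$ and $Q=-1$. For small $\mu>0$, the bottom of the spectrum of $H_\mu$ on $\Hs_{\dn\up}$ is $\mu$, and the eigenspace is the closed span of the $\Xi_j$.}

\paragraph{Proof}
We use the following standard fact on Fock representations \cite{SS}. If two one-electron projections differ by a trace-class operator, then the quasi-free state of one is a vector in the representation of the other. Its relative electron number is the trace of the difference, which is an integer. Its expected number of changed modes is finite.

In the Wannier basis, the filled space of $\Xi_j$ is the range at $\tau=1$ of the idempotent
\[
 J_\tau=e^{-\tau B}1_{>j}e^{\tau B}\oplus e^{-\tau B^T}1_{<j}e^{\tau B^T},
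\]
with $B$ from (\ref{B}). By exponential decay, $J_\tau-J_0$ is trace class and continuous in $\tau$. The same holds for the orthogonal projections $J_\tau(J_\tau+J_\tau^\dagger-1)^{-1}$ onto the ranges. The trace of the difference is a continuous integer, hence zero. So $\Xi_j\in\Hs_{\dn\up}$, it has $Q=-1$, and it has finite expectation of $\K$. It is annihilated by all $d_{y\sigma}$ and $X_y$, so $H\Xi_j=0$.

The proof of Theorem 4, with $\Omega=\Xi_0$, gives $H_{\mu_0}\ge c\K$ on $\Hs_{\dn\up}$. By (\ref{rule}), $\K$ has no kernel there, so $\K\ge1-\Delta^{-1}$. Thus $H_\mu\ge H_{\mu_0}\ge c$ on $\{Q\ge0\}$, and in particular
\begin{equation}\label{none}
 \ker H\cap\{Q\ge0\}=\{0\}.
\end{equation}
On $\{Q\le-2\}$ we have $H_\mu\ge2\mu$. So for small $\mu$, the lowest eigenspace is ${\cal Z}=\ker H\cap\{Q=-1\}$.

To identify ${\cal Z}$, put $\pi_x=1-\sum_\sigma a^\dagger_{x\sigma}b_{x\sigma}$. These operators commute with each other, with $d_{y\sigma}$, with $Q$ and with the magnetization. Each $[\pi_x,X_y]$ is a multiple of $X_y$, so they preserve ${\cal Z}$. They are idempotent on ${\cal Z}$, because $b_{x\up}b_{x\dn}=0$ there. We say that $\phi$ has a hole at $x$ if $\pi_x\phi=\phi$. This is equivalent to $b_{x\up}\phi=b_{x\dn}\phi=0$.

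Suppose that a nonzero $\phi\in{\cal Z}$ has holes at $u<v$. Apply a longest product of operators $b_{x\sigma}$, $u<x<v$, which does not annihilate $\phi$. Then apply $\prod_{u<x<v}a^\dagger_{x\up}$. By (\ref{ab}), the result $\phi'$ is nonzero and is annihilated by all $d_{y\sigma}$ and $X_y$. At most one electron was removed from each site, so $\phi'$ has $Q\ge-1$. A third hole between $u$ and $v$ would give $Q\ge0$, contradicting (\ref{none}). Hence no nonzero vector of ${\cal Z}$ has three holes.

Given a nonzero $\psi\in{\cal Z}$, take any maximal set $S$ with $\phi=\prod_{x\in S}\pi_x\psi\ne0$. Then $|S|\le2$, and $\pi_x\phi=0$ for $x\notin S$. By Lemma 3, $F_{uv}$ vanishes on the common kernel of the $E_{xx}$ and $F_{x,x+1}$ in $[u,v]$. So it lies in the left ideal which they generate. This algebraic fact carries over to the operators in (\ref{ab}). If $[u,v]$ avoids $S$, it gives
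\[
 b_{v\up}b_{u\dn}\phi=-q^{u-v}b_{u\up}b_{v\dn}\phi .
\]
On $\Hs_{\dn\up}$, $a^\dagger_{v\up}\to0$ strongly as $v\to\infty$. For $u$ to the right of $S$ we therefore get
\[
 b_{u\dn}\phi=\lim_{v\to\infty}(a^\dagger_{v\up}b_{v\up}+b_{v\up}a^\dagger_{v\up})b_{u\dn}\phi=0 .
\]
Likewise $b_{v\up}\phi=0$ for $v$ to the left of $S$.

If $S$ were empty, $\phi$ would thus have a hole at every site, which is absurd. If $S=\{u,v\}$ with $u<v$, then $b_{v+1,\dn}\phi'=0$. So $a^\dagger_{v\up}\phi'$ would be a nonzero vector of $\ker H$ with $Q\ge0$, against (\ref{none}). Hence $S=\{j\}$. The relations just found say that $\phi$ is a multiple of $\Xi_j$.

We have shown that $\pi_j\psi\in{\mathbb C}\,\Xi_j$ for all $j$, and that $\psi=0$ if all $\pi_j\psi$ vanish. The $\Xi_j$ have distinct magnetizations, since $\Xi_{j+1}\propto a^\dagger_{j\dn}b_{j+1,\up}\Xi_j$. So if $\psi\ne0$ has a definite magnetization, exactly one $\pi_j\psi$ is nonzero. Then every $\pi_x$ annihilates $\psi-\pi_j\psi$, and $\psi=\pi_j\psi$. \qed

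\paragraph{Proof of Theorem 5 for $q>1$}
The listed states are ground states by Theorem 4 and Lemma 7. Conversely, let $\omega$ be a ground state. By Lemma 6 and the telescoping of (\ref{ising}), $\omega(N_\perp)+\sum_y\omega(I_y)<\infty$. The joint distribution of the mode occupations is therefore concentrated on the countably many configurations which span the four spaces $\Hs_{\sigma\tau}$. The component of the vector of $\omega$ with a given configuration generates a copy of the corresponding space. Thus $\omega$ is a mixture of vector states of these four inequivalent representations.

Ground states form a face of the state space \cite[section 5.3.3]{BR}, so each of these vector states is a ground state. By irreducibility, the generator of the dynamics is unique up to a constant. Each vector is therefore an eigenvector of $H_\mu$ at the bottom of its spectrum.

Lemma 7 settles $\Hs_{\dn\up}$. In the other three spaces the eigenspace is $\ker\K$. In $\Hs_{\up\up}$ and $\Hs_{\dn\dn}$ it is one-dimensional, as shown in the proof of Theorem 4. In $\Hs_{\up\dn}$, the rule (\ref{rule}) leaves at most one vector for each magnetization. These are the Fourier components of $\Psi(\zeta)$ with respect to $\arg\zeta$. \qed

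\paragraph{Proof of Theorem 5 for $q=1$}
Let $\omega$ be a ground state. Consider finitely many polynomials $O_i$ in the $w_{x\sigma}$, the $d_{y\sigma}$ and their adjoints, with $\sum_iO_i^\dagger O_i=1$. Put $\omega'=\sum_i\omega(O_i^\dagger\,\cdot\,O_i)$. By exponential localization, (\ref{LS}) extends to the $O_i$. Summing it gives $\omega(H-\mu Q)\le\omega'(H-\mu Q)$. Lemma 6 and Theorem 2 then give $\omega(\K)\le C\mu^{-1}\omega'(\K)$. We choose an operation which makes $\omega'(\K)$ small.

Fix $m$ and let $j$ be large. First empty the modes spanned by the $d^\dagger_{y\sigma}$ with $|y|\le j$. The remaining expectation of $N_\perp$ tends to zero as $j\to\infty$. Next, on each of the blocks $\pm\{j+1,\dots,j+m\}$, perform the coherent-state measurement $(m+1)(|f\rangle\langle f|)^{\otimes m}df$. Here $df$ is the uniform probability measure on unit spinors. On the complement of the symmetric singly occupied states, assign any fixed outcome. Finally, put the sites $|x|\le j+m$ in the product state whose spin turns at constant speed from the left outcome to the right one. This operation acts on finitely many modes and can be written with $O_i$ of definite fermion parity.

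The terms $k_y$ inside the interval contribute $O(1/j)$. Those outside are unchanged and contribute $o(1)$. In the state $\omega$, a block together with its outer neighbour is singly occupied and symmetric with probability $1-o(1)$. The integral of $(|f\rangle\langle f|)^{\otimes(m+1)}$ is $1/(m+2)$ times the symmetric projection. So the neighbour has spin $f$ with probability $(m+1)/(m+2)+o(1)$. Each of the two joining bonds thus contributes at most $1/(m+2)+o(1)$.

Letting $j\to\infty$ and then $m\to\infty$, we get $\omega(\K)=0$. Hence $N_\perp=0$, every site is singly occupied, and every finite set of spins is supported on symmetric tensors. By the Hudson--Moody theorem \cite{HM}, such a state is a mixture of products of identical pure spin states. These are the $\omega_\zeta$. The converse follows from Theorem 4. \qed

\appendix
\section{Appendix}

\subsection{Wannier Functions of the Open Chain}\label{A:chain}

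We prove Lemma 2 in case (B) with $q>1$. We diagonalize the restriction of $q^{2y}$ to the flat band. This is a variant of Kivelson's construction from the projected position operator \cite{Ki}.

Put $G_\tau=\epsilon+\tau\Ad$ for $0\le\tau\le1$. Let $s_1^2\le\dots\le s_L^2$ be the eigenvalues of the problem $DG_\tau Dv=s_k^2G_\tau v$. Let the columns of $g(\tau)$ be $G_\tau$-orthonormal eigenvectors. Then $g^TG_\tau g=\tilde g^TG_\tau\tilde g=1$, so all entries of $g$ and $\tilde g$ are bounded by $(\epsilon-2)^{-1/2}$.

\emph{Separation.}
Extend a real vector $v$ by zero, and put $f(x+\frac12)=q^{-1/4}v_x+q^{1/4}v_{x+1}$. Then
\[
 (v,G_\tau v)=\bigl(\epsilon-\tau(\epsilon-\lambda^2)\bigr)\sum_xv_x^2+\tau\sum_{y\in\Lambda'}f(y)^2 .
\]
The form $(Dv,G_\tau Dv)$ is the same expression with weights $q^{2x}$ and $q^{2y}$ inserted. The first sum carries at least the fraction $\vartheta=\lambda^2/(\epsilon+2)$ of $(v,G_\tau v)$. Apply the min-max principle to vectors supported on $x\le k$ and on $x\ge k$. This gives
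\begin{equation}\label{sep}
 \vartheta+(1-\vartheta)q^{-1}\le s_k^2q^{-2k}\le\vartheta+(1-\vartheta)q .
\end{equation}
In particular $s_{k+1}/s_k\ge1+c$. So $g(\tau)$ can be chosen smooth, with $g(0)=\epsilon^{-1/2}$.

\emph{Decay.}
The $k$-th eigenvector satisfies
\[
 \epsilon(s_k^2-q^{2x})v_x+\tau(s_k^2-q^{2x+1})v_{x+1}+\tau(s_k^2-q^{2x-1})v_{x-1}=0 .
\]
Since $\epsilon>2$, there are constants $n_0$ and $\rho<1$ with $|v_x|\le\rho\max\{|v_{x-1}|,|v_{x+1}|\}$ for $x\le k-n_0$. The same inequality holds for $q^xv_x/s_k$ when $x\ge k+n_0$. Iterating, we find $|g_{xk}|+|\tilde g_{xk}|\le C\rho^{|x-k|}$.

\emph{The generator.}
The matrices $Y=g^T\Ad g$ and $\tilde Y=\tilde g^T\Ad\tilde g$ therefore decay exponentially. Put $B=g^{-1}\dot g$, and differentiate $g^TG_\tau g=1$ and $g^TDG_\tau Dg=s^2$. We get
\[
 B_{kk}=-\tfrac12Y_{kk},\qquad
 B_{jk}=\frac{s_k^2Y_{jk}-s_js_k\tilde Y_{jk}}{s_j^2-s_k^2}\quad(j\ne k).
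\]
By (\ref{sep}), $|B_{jk}|h(j-k)\le Ce^{-c|j-k|}$. Thus $\|B\|_\kappa\le C$ for small $\kappa$.

\emph{Summability.}
Let $\tau=1$. Let $v$ be the restriction to $V$ of the $k$-th column of the matrix $g$ of case (A). Before restriction, this column solves the eigenvalue equation with eigenvalue $q^{2k}$. Hence $z=(DGD-q^{2k}G)v$ is supported on $\{1,L\}$. Put $M=DGD+q^{2k}G\ge(\epsilon-2)(D^2+q^{2k})$. The decay of the column gives
\[
 (z,M^{-1}z)\le Cq^{2k}e^{-c\min\{k,L-k\}},
\]
while $(v,Mv)\ge cq^{2k}$ if $\min\{k,L-k\}\ge C$. Expand $v$ in eigenvectors. It follows that one of the numbers $(s_j^2-q^{2k})/(s_j^2+q^{2k})$ has modulus at most $Ce^{-c\min\{k,L-k\}}$. By (\ref{sep}), those with $j\ne k$ are bounded away from zero. Therefore $|\log(s_kq^{-k})|\le Ce^{-c\min\{k,L-k\}}$, which completes the proof of (\ref{orth}). \qed

\subsection{Estimates of the Two-Site Operators}\label{A:path}

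We prove Lemma 3. Note that $\|E_{xx'}\|\le Ch(x-x')$ and $\|E_{xx}\psi\|=\|k_x\psi\|$. If $x$ and $x'$ are the ends of a bond $y$, the commuting projections $k_x$, $k_{x'}$, $k_y$ have as their common kernel the span of the two-site states
\[
 (w^\dagger_{x\up}+\zeta s_xw^\dagger_{x\dn})(w^\dagger_{x'\up}+\zeta s_{x'}w^\dagger_{x'\dn})\Phi_{\rm vac}.
\]
The operator $E_{xx'}$ replaces the second factor by the first, so it annihilates them. This gives the bound on $E_{xx'}$ for neighbours.

In general, let a shortest path from $x'$ to $x$ have $n\ge2$ steps, of which $n_+$ increase $[\,\cdot\,]$ and $n_-$ decrease it. Let $z$ be reached from $x'$ by $\lfloor n_+/2\rfloor$ of the former and $\lceil n_-/2\rceil$ of the latter. Then $z$ lies in the box spanned by $x$ and $x'$, differs from both, and is at most $\lceil n/2\rceil$ steps from each. Moreover $h(x-z)h(z-x')\le q^2h(x-x')$. From $E_{xx'}=[E_{xz},E_{zx'}]$ we get
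\[
 \frac{\|E_{xx'}\psi\|}{h(x-x')}\le C\max\left\{\frac{\|E_{xz}\psi\|}{h(x-z)},\frac{\|E_{zx'}\psi\|}{h(z-x')}\right\}.
\]
After $\lceil\log_2n\rceil$ iterations we reach neighbours, at the cost of a factor polynomial in $n$.

Finally, $\|F_{xx}\psi\|\le2s_x^{-1}\|k_x\psi\|$, and $F_{xx'}=\frac12[F_{xx},E_{xx'}]$ for $x\ne x'$. Since $s_x^{-1}h(x-x')\le C/\min\{s_x,s_{x'}\}$, the bound on $F_{xx'}$ follows. \qed

\subsection{Approximation by Layers}\label{A:layers}

We prove Lemma 4. Subdividing the interval $0\le\tau\le1$ in Lemma 2, we write $g$ as the scalar $\epsilon^{-1/2}$, which is one layer, times a bounded number of factors $1+M$ with $\|M\|_\kappa\le1/8$. It suffices to approximate one such factor.

Colour $V$ with $(n+1)^\nu$ ordered colours, so that distinct sites of the same colour are more than $n$ apart. Let ${\cal P}$ keep the entries of a matrix whose row colour exceeds their column colour. Both ${\cal P}$ and $1-{\cal P}$ are contractions for $\|\cdot\|_\kappa$. We use the standard factorization argument in a decomposing Banach algebra \cite{CG}. The equation $Z_-=-{\cal P}(M+Z_-M)$ has a solution with $\|Z_-\|_\kappa\le1/7$. Then $Z_+=(1-{\cal P})(M+Z_-M)$ satisfies $\|Z_+\|_\kappa\le1/7$ and
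\[
 1+M=(1+Z_-)^{-1}(1+Z_+).
\]
Delete the entries of $Z_\pm$ of range greater than $n$. This changes the product by at most $Ce^{-\kappa n/2}$ in $\|\cdot\|_{\kappa/2}$. The remaining entries of $Z_+$ between sites of equal colour are diagonal. So, apart from one positive diagonal factor, which is a layer, we are left with matrices $1+Z$ in which $Z$ has range $n$ and is strictly triangular in the colours.

Let $1_i$ be the projection onto colour $i$. Then $1+Z=\prod_i(1+Z1_i)$, with $i$ increasing for lower and decreasing for upper triangular $Z$. Let $Z^{(z)}$ consist of the entries $Z_{x+z,x}$. Since $1_iZ1_i=0$,
\[
 1+Z1_i=\prod_{0<|z|\le n}(1+Z^{(z)}1_i).
\]
Each factor is a layer, because the pairs $\{x,x+z\}$ with $x$ of colour $i$ are disjoint. The inverse of a layer is a layer. In total there are at most $Cn^{2\nu}$ layers. \qed

\end{document}
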